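\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multi-Cell Downlink with One-Bit Feedback: Optimal User Scaling and Degrees of Freedom Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Random beamforming} (RBF) attains the interference-free degrees of freedom (DoF) region of a $C$-cell downlink with $N_T$ antennas per base station if each cell has on the order of $\rho^{CN_T-1}$ users, where $\rho$ is the signal-to-noise ratio. We determine how many users are needed by the best scheme when every user broadcasts a fixed number of feedback bits per fading block. The interference-free region is achievable if and only if the number of users $K_c$ satisfies $\ln K_c/\sqrt{\ln\rho}\to\infty$ in every cell. One bit per user is enough, and no data are shared among the base stations. For fading that is independent from symbol to symbol, we also show that the sum DoF collapses to one when $\ln K_c=o(\sqrt{\ln\rho})$ in every cell, and we find the exact DoF region for every polynomial user scaling $K_c=\Theta(\rho^{\alpha_c})$, $\alpha_c\ge0$. The converse holds for arbitrary codes and arbitrary feedback quantizers.
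\end{abstract}

\section{Introduction}

A multi-antenna base station (BS) can serve several users at once only if it knows something about their channels. Opportunistic and random beamforming \cite{VTL,SH} obtain this knowledge cheaply. The beams are fixed in advance, and each is given to a user who happens to see little interference on it. The price is a large user population.

Nguyen, Zhang and Hui \cite{NZH} quantified this price for $C$ mutually interfering cells with $N_T$ antennas per BS. They let cell $c$ contain $K_c=\Theta(\rho^{\alpha_c})$ single-antenna users at signal-to-noise ratio (SNR) $\rho$ and computed the degrees of freedom (DoF) region of random beamforming (RBF). They concluded that RBF reaches the interference-free region $[0,N_T]^C$, and is therefore optimal, when $\alpha_c\ge CN_T-1$ for all $c$. They left open what can be achieved with fewer users.

Later work reduced the exponent by adding resources. With $N_R$ receive antennas it becomes $CN_T-N_R$ \cite{NZH2,LCR}. Opportunistic downlink interference alignment \cite{Yang} needs the exponent $(C-1)N_T$ for single-antenna users, with a feedback rate that grows at least logarithmically in $\rho$. One-bit feedback for opportunistic alignment in three cells was studied in \cite{XGZ}. In all of these schemes the number of users is a positive power of $\rho$. If the BSs know all channels exactly, asymptotic alignment approaches $N_T$ DoF per cell as the number of users grows \cite{SY}, so the difficulty lies in the limited feedback.

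On the converse side, Davoodi and Jafar \cite{DJ} proved the conjecture of Lapidoth, Shamai and Wigger \cite{LSW} that finite-precision channel knowledge allows only one DoF. Their proof is for a fixed number of users and loses a term of order $\ln\ln\rho$ per user. It gives no information once the number of users exceeds $\ln\rho$.

This paper locates the threshold between these two regimes. Write $\theta_c=\lim\ln K_c/\sqrt{\ln\rho}$. The results are as follows.
\begin{itemize}
\item {\bf Optimal User Scaling}: With any fixed number $B\ge1$ of feedback bits per user and block, and any fixed block length, the region $[0,N_T]^C$ is achievable \emph{if and only if} $\theta_c=\infty$ for all $c$. In particular, the condition $\alpha_c\ge CN_T-1$ of \cite{NZH} can be replaced by $\alpha_c>0$.
\item {\bf DoF Region}: For fading that is independent from symbol to symbol, we find the exact region whenever each $\theta_c$ is $0$ or $\infty$. This covers all $\alpha_c\ge0$. For $\theta_c=\theta\in(0,\infty)$ the sum DoF lies strictly between $1$ and $CN_T$, and its distance from $CN_T$ is $e^{-\Theta(\theta^2)}$ for large $\theta$.
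\end{itemize}
Unlike RBF, our scheme codes across fading blocks, and it requires the feedback bits to be heard by all BSs. The converse allows both.

Several ingredients are borrowed. The scheme multicasts sums of overheard symbols, as in broadcast channels with feedback \cite{GGT,MAT}. It indexes slots as in optimal-repair storage codes \cite{TWB,CHJL}, matches them over time as in ergodic alignment \cite{NGJV}, and superposes a common stream as in rate splitting \cite{JC}. The converse uses the energy method for projections \cite{Kau,Fal} and the planted model with a posterior sample from the proof of the spread lemma in \cite{MNSZ}. All required statements are proved here.

Section \ref{sec:model} gives the model. Section \ref{sec:ach} presents the scheme. Section \ref{sec:region} gives the converse and the main theorem, and Section \ref{sec:concl} concludes.

{\it Notations}: Logarithms are natural, and $L=\ln\rho$. For complex vectors, $h\cdot x=\sum_ih_ix_i$ and $|x|$ is the Euclidean norm. We write $\CN(0,\Sigma)$ for the circularly symmetric Gaussian law and $(a)^+=\max(a,0)$. All statements are for sufficiently large $\rho$. The code length tends to infinity before $\rho$ does.

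\section{System Model}\label{sec:model}

The BS of cell $c\in\{1,\dots,C\}$ has $N_T$ antennas and serves $K_c\ge1$ single-antenna users. Put $N=CN_T$ and assume $N\ge2$. If $x\in\mathbb{C}^N$ collects the inputs of all BSs, user $k$ receives
\begin{equation}
y_k=h_k\cdot x+z_k,\qquad z_k\sim\CN(0,1).
\end{equation}
As in \cite{NZH}, the entries of $h_k$ are independent. For a user in cell $c$, those of BS $c$ are $\CN(0,1)$ and those of BS $l\ne c$ are $\CN(0,\gamma_{l,c})$. We assume fixed gains $0<\gamma_{l,c}\le1$. The vector $h_k$ is constant over a block of $T$ symbols and independent across users and blocks, where $T\ge1$ is fixed. Each BS has average power at most $\rho$.

At the start of a block, each user sends $B\ge1$ bits, with $B$ fixed, which all BSs receive. These bits are an arbitrary function of the user's current vector $h_k$. The function may depend on the user, the block and $\rho$. The messages $W_k$ are independent and uniform. The input of a BS is a function of the messages of its own cell and of the feedback received so far. The users know all channel coefficients. Rates are achievable if the error probability vanishes as the number of blocks grows.

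\begin{definition}
The DoF region $\mathcal D$ is the set of $(d_1,\dots,d_C)\in\mathbb{R}_+^C$ for which there are feedback functions and achievable per-cell sum-rates $R^{(c)}$ with $\liminf_{\rho\to\infty}R^{(c)}/L\ge d_c$ for all $c$. The sum DoF is $d_\Sigma=\max_{\mathcal D}\sum_cd_c$.
\end{definition}

The region is closed, and it is convex by time sharing.

\begin{assumption}
Each $K_c$ is at most a fixed power of $\rho$, and $\theta_c=\lim_{\rho\to\infty}\ln K_c/\sqrt L$ exists in $[0,\infty]$.
\end{assumption}

The scaling $K_c=\Theta(\rho^{\alpha_c})$ gives $\theta_c=\infty$ if $\alpha_c>0$, and $\theta_c=0$ if $\alpha_c=0$.

\section{Achievable Degrees of Freedom with One-Bit Feedback}\label{sec:ach}

RBF waits for a user whose interference is below the noise. We divide the signal into many thin layers and wait only for a user whose interference is below the current layer. Such a user can read one symbol, provided that it knows all layers above. A small number of check symbols will give it those layers.

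\subsection{Layers and Checks}

Fix integers $a,m\ge2$ and $D\ge1$. A \emph{type} is an element $\tau\in\mathbb{Z}_m^{D\times N}$, so there are $V=m^{DN}$ types. An \emph{array} consists of symbols $s_{j,i}(\tau)$, one for each layer $j\le D$, antenna $i\le N$ and type $\tau$. Their real and imaginary parts lie in $\{0,\dots,a-1\}$. An array is sent in $V$ slots, one of each type. In the slot of type $\tau$, antenna $i$ sends
\begin{equation}\label{eq:layers}
L\sum_{j=1}^D(16a)^{D-j}s_{j,i}(\tau).
\end{equation}
A \emph{$(j,i)$-line} is a set of $m$ types that differ only in coordinate $(j,i)$. Its \emph{check} is the sum of $s_{j,i}(\tau)$ over the line, modulo $a$. Each check involves one antenna only, and there is one check for every $m$ symbols.

A user is \emph{aligned with antenna $i$} if its channel satisfies $|h_i|\ge1$ and $|h_{i'}|\le1/(16aN)$ for all $i'\ne i$. For types $\sigma\ne\tau$, let $(j,i)$ be the lexicographically first coordinate in which they differ, and put $\iota(\sigma,\tau)=i$. Put $\iota(\sigma,\sigma)=1$.

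\begin{lemma}\label{lem:repair}
Fix a type $\sigma$. Suppose that a user knows all checks of an array, and that for every $\tau$, in the slot of type $\tau$, it is aligned with antenna $\iota(\sigma,\tau)$ and its noise has modulus at most $L/4$. Then it can recover $s_{j,i}(\sigma)$ for all $j$ and $i$.
\end{lemma}

\begin{IEEEproof}
Suppose first that the user is aligned with antenna $i$ in some slot and knows layers $1,\dots,j-1$ of that slot. It subtracts them and divides by $h_iL(16a)^{D-j}$. The result is $s_{j,i}$ plus three errors. The later layers of antenna $i$ contribute at most $\sqrt2a/(16a-1)$. The other antennas together contribute at most the same amount, and the noise at most $1/4$. The total is below $1/2$, so rounding gives $s_{j,i}$.

We show by induction on $j$ that the user knows layer $j$ of every type $\tau$ that agrees with $\sigma$ in rows $1,\dots,j$. Fix such a $\tau$ and an antenna $i$. Let $\tau'\ne\tau$ lie on the $(j,i)$-line through $\tau$. Since $\tau'$ agrees with $\sigma$ in rows $1,\dots,j-1$, the user knows its first $j-1$ layers. Also $\iota(\sigma,\tau')=i$, so the user can read $s_{j,i}(\tau')$. The check of the line now gives $s_{j,i}(\tau)$. Taking $\tau=\sigma$ finishes the proof.
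\end{IEEEproof}

\subsection{Scheduling}

In each cell we reserve a pool of users for each type $\sigma$. In a slot of type $\tau$, every member of that pool reports one bit: whether it is aligned with antenna $\iota(\sigma,\tau)$. One aligned member is chosen from each pool. An array is sent in slots in which the same users were chosen. The checks travel in a common stream superposed on (\ref{eq:layers}).

\begin{proposition}\label{prop:inner}
Let $0<\theta<\infty$ and $\theta_c\ge\theta$ for all $c$. Let $m\ge2$ be an integer, and let $0<\zeta\le m/(m+N)$ satisfy $4N^2\zeta\ln m<\theta^2$. Then, for any $T$ and with one feedback bit, $\mathcal D$ contains every point of $\mathbb{R}_+^C$ with
\begin{equation}\label{eq:inner}
\sum_c(d_c-\zeta N_T)^+\le1-\zeta-\zeta N/m .
\end{equation}
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:inner}.
\end{IEEEproof}

\begin{remark}
With $D$ layers the scheme needs $e^{\Theta(D)}$ pools of $e^{\Theta(L/D)}$ users each. The product is smallest when $D$ is of order $\sqrt L$. The next section shows that no scheme improves on the resulting order of $\ln K_c$.
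\end{remark}

\section{Degrees of Freedom Region and Optimal User Scaling}\label{sec:region}

A converse for this many users cannot afford to lose even a constant per user. We first replace each user by a combinatorial receiver, with a loss that remains negligible when summed over the users. For these receivers we have an exact inequality.

\subsection{A Dominating Receiver}

Fix $\eps\in(0,1/3]$, and let $K$ be a number of users with $\ln K=O(\sqrt L)$. Implied constants may depend on $N$, $B$, $T$, $\eps$ and the gains $\gamma_{l,c}$. Let $M$ be the least power of two with $M\ge(KL^4)^{2/\eps}$, and put
\begin{equation}\label{eq:param}
q=M^{2+3\eps},\qquad w=\lceil4(N+2)/\eps\rceil+2\le9N/\eps,\qquad \ell_j=\sqrt\rho\,M^{w-j}.
\end{equation}
Let $J$ be the least integer with $\ell_J\le1/M$. Then $J\to\infty$, $J\le L$, and $2J\ln M=L+o(L)$.

Identify $\mathbb{C}^N$ with $\mathbb{R}^{2N}$. A \emph{cube} is a half-open cell of one of the grids $2^i\sqrt\rho\,\mathbb{Z}^{2N}$, $i\in\mathbb{Z}$. Let $A_j(x)$ be the cube of side $\ell_j$ that contains $x$, and let $x^{(j)}$ be its lowest corner. The input alphabet is
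\[
\mathcal X=\ell_J\mathbb{Z}^{2N}\cap[0,\sqrt\rho)^{2N},\qquad \ln|\mathcal X|=NL+o(L).
\]
For $x\in\mathcal X$ we have $x^{(j)}=0$ if $j\le w$, and $x^{(j)}=x$ if $j\ge J$.

Given a channel $h$, put $g=h/|h|$. Let $e$ be the point nearest to $g$ in a fixed $1/M$-net of the unit sphere with $O(M^{2N})$ points. Let $[\,\cdot\,]_j$ denote rounding to the square grid of mesh $\ell_j$ in $\mathbb{C}$, and set
\[
u_j(x)=\big[e\cdot(x^{(j+1)}-x^{(j)})\big]_{j+1},\qquad v_j(x)=\big[g\cdot x^{(j+w)}\big]_{j+w}.
\]
The \emph{node} of $x\in\mathcal X$ at level $j\le J$ is
\[
\nu_j(x)=\big(A_i(x),u_i(x),v_i(x)\big)_{0\le i\le j}.
\]
The nodes form a tree whose root $\nu_0$ does not depend on $x$. For given $h$,
\begin{equation}\label{eq:sandwich}
A_{j+w}(x)\ \text{determines}\ \nu_j(x),\qquad \nu_j(x)\ \text{determines}\ A_j(x).
\end{equation}
On input $X$, the \emph{tree receiver} observes $h$ and a set $\Omega$ of marked nodes. The nodes $\nu_1(X),\dots,\nu_J(X)$ are marked. Every other node of levels $1,\dots,J$ is marked independently with probability $1/q$.

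\begin{lemma}\label{lem:dom}
Let $U$ be finite-valued and $X\in\mathcal X$, with any joint law. Let $h$ be independent of $(U,X)$, with a law that is at most $\Lambda$ times one of the Gaussian channel laws of Section \ref{sec:model}. Let $Y=h\cdot X+z$ with independent $z\sim\CN(0,1/2)$. Then
\begin{equation}\label{eq:dom}
H(U|\Omega,h)\le H(U|Y,h)+O\big(\sqrt\Lambda/(KL^2)\big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:dom}.
\end{IEEEproof}

The next lemma shows that a sample from such a receiver's posterior costs only the nodes that it shares with the truth and that are not already known.

\begin{lemma}\label{lem:replica}
Let $W$ have law $Q$ on a finite set, and assign to each value $\omega$ a finite set $\mathcal N(\omega)$ of nodes. Let $\Gamma$ be independent of $W$ and contain each node $\nu$ independently with probability $p_\nu>0$. Assume that $\prod_{\nu\in\mathcal N(\omega)}p_\nu$ does not depend on $\omega$. Draw $W'$ from the posterior of $W$ given $\Gamma\cup\mathcal N(W)$. Then for every node set $S$ there is a sub-probability $\widetilde P(\cdot|S)$ such that, whenever $Q(\omega)>0$ and $S\subseteq\mathcal N(\omega)$,
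\begin{equation}\label{eq:replica}
\Pr(W'=\omega'|W=\omega)\le\widetilde P(\omega'|S)\prod_{\nu\in(\mathcal N(\omega)\cap\mathcal N(\omega'))\setminus S}p_\nu^{-1}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\Xi(F)=Q\{\omega:\mathcal N(\omega)\subseteq F\}$. By the assumption on the products, the posterior given the observed set $F$ is $Q(\omega')1\{\mathcal N(\omega')\subseteq F\}/\Xi(F)$. With $0/0=0$, define
\[
\widetilde P(\omega'|S)=\E\,\frac{Q(\omega')1\{\mathcal N(\omega')\subseteq\Gamma\cup S\}}{\Xi(\Gamma\cup S)}
=\Big(\prod_{\nu\in\mathcal N(\omega')\setminus S}p_\nu\Big)\,\E\,\frac{Q(\omega')}{\Xi(\Gamma\cup S\cup\mathcal N(\omega'))}.
\]
The first expression sums to at most one over $\omega'$. The left side of (\ref{eq:replica}) equals $\widetilde P(\omega'|\mathcal N(\omega))$. Since $\Xi$ is increasing, the second expression gives (\ref{eq:replica}).
\end{IEEEproof}

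\subsection{Outer Bound}

We use Lemma \ref{lem:replica} to compress the messages, revealing the users' posterior samples in random order. A sample costs something at a symbol only if it agrees with the true input more deeply than all earlier samples. Such records occur about $\ln K$ times per symbol. Each wastes $O(w\ln M)$ nats, which leads to the ratio $(\ln K)^2/L$.

\begin{proposition}\label{prop:outer}
We have $\mathcal D\subseteq[0,N_T]^C$. Further, let $\mathcal S$ be a nonempty set of cells with $\theta=\max_{c\in\mathcal S}\theta_c<\infty$. Let $\eps\in(0,1/3]$ and $\kappa=\exp(-180N\theta^2/\eps^2)$. For every point of $\mathcal D$ there is a $\beta\in[0,1]$ such that, for every set $\mathcal T$ of cells disjoint from $\mathcal S$,
\begin{equation}\label{eq:outer}
T\sum_{c\in\mathcal S\cup\mathcal T}d_c\le(T-1)N+N\beta-(N-1-2\eps)(\beta-1+\kappa)^++|\mathcal T|N_T(1-\beta).
\end{equation}
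\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

\subsection{Optimal User Scaling}

\begin{theorem}\label{thm:main}
Let $N=CN_T\ge2$, and fix any number $B\ge1$ of feedback bits.

(a) For every fixed $T$, we have $\mathcal D=[0,N_T]^C$ if and only if $\theta_c=\infty$ for all $c$.

(b) If $T=1$ and every $\theta_c$ is $0$ or $\infty$, then
\begin{equation}\label{eq:region}
\mathcal D=\Big\{d\in\mathbb{R}_+^C:\ \sum_{c:\,\theta_c=0}d_c+\frac1{N_T}\max_{c:\,\theta_c=\infty}d_c\le1\Big\},
\end{equation}
where an empty sum or maximum is zero.

(c) If $T=1$ and $\theta_c=\theta\in(0,\infty)$ for all $c$, then $d_\Sigma>1$ and, for every $\eps\in(0,1/3]$,
\begin{equation}\label{eq:window}
N-N^2e^{-\theta^2/(4N^2)}\le d_\Sigma\le N-(N-1-2\eps)e^{-180N\theta^2/\eps^2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
(a) If all $\theta_c=\infty$, apply Proposition \ref{prop:inner} with $\zeta=m/(m+N)$ and let $m\to\infty$. If some $\theta_c<\infty$, take $\mathcal S=\{c\}$ and let $\mathcal T$ contain all other cells. The right side of (\ref{eq:outer}) becomes
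\[
TN-N_T(1-\beta)-(N-1-2\eps)\big(\kappa-(1-\beta)\big)^+,
\]
which is less than $TN$ for every $\beta\in[0,1]$.

(b) Any one cell achieves one DoF when the others are silent. The cells with $\theta_c=\infty$ achieve $N_T$ each when the others are silent, by (a) applied to them. (If they have only one antenna in total, this is the previous statement.) Time sharing gives (\ref{eq:region}).

For the converse, let $\mathcal S=\{c:\theta_c=0\}$. By (a) we may assume that it is nonempty. Now $\kappa=1$. Taking $\mathcal T=\emptyset$, and then $\mathcal T=\{c'\}$ with $c'\notin\mathcal S$, gives
\[
\sum_{c\in\mathcal S}d_c\le(1+2\eps)\beta,\qquad \sum_{c\in\mathcal S}d_c+d_{c'}\le(1+2\eps)\beta+N_T(1-\beta).
\]
Add $N_T-1$ times the first inequality to the second. This gives $N_T\sum_{\mathcal S}d_c+d_{c'}\le N_T(1+2\eps)$. Let $\eps\to0$. If $\mathcal S$ contains all cells, the first inequality suffices.

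(c) Proposition \ref{prop:inner} gives $d_\Sigma\ge1+\zeta(N-1-N/m)$. This exceeds one for $m=3$ and small $\zeta$. For $m=\lfloor e^{\theta^2/(4N^2)}\rfloor\ge2$ and $\zeta=m/(m+N)$ it equals $N-N^2/(m+N)$, which gives the lower bound in (\ref{eq:window}). If this $m$ is $1$, that bound is negative. For the upper bound, let $\mathcal S$ contain all cells and note that the right side of (\ref{eq:outer}) then increases with $\beta$.
\end{IEEEproof}

\begin{corollary}
Let $K_c=\Theta(\rho^{\alpha_c})$. If all $\alpha_c>0$, then one feedback bit achieves $[0,N_T]^C$ for every $T$, whereas the RBF scheme of \cite{NZH} does so only if all $\alpha_c\ge CN_T-1$. If $T=1$, then for arbitrary $\alpha_c\ge0$,
\[
\mathcal D=\Big\{d\in\mathbb{R}_+^C:\ \sum_{c:\,\alpha_c=0}d_c+\frac1{N_T}\max_{c:\,\alpha_c>0}d_c\le1\Big\}.
\]
\end{corollary}

\begin{IEEEproof}
Only the claim about RBF is not contained in Theorem \ref{thm:main}. By \cite[Sec.~IV-B]{NZH}, the RBF region is the convex hull of the points with coordinates $M_c\min\{1,\alpha_c/(\sum_lM_l-1)\}$, where $M_c\in\{0,\dots,N_T\}$ is the number of beams in cell $c$. The corner $(N_T,\dots,N_T)$ is in this hull only if it is one of these points. That forces $M_c=N_T$ and $\alpha_c\ge CN_T-1$ for all $c$.
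\end{IEEEproof}

\begin{remark}
Three cells with four antennas each need $\rho^{11}$ users per cell under RBF, and $\rho^8$ under the scheme of \cite{Yang}. By Theorem \ref{thm:main}, $\exp((\ln\rho)^{0.51})$ users suffice, while $\exp(A\sqrt{\ln\rho})$ users do not suffice for any constant $A$. At the other end, $\eps=\theta^{2/3}$ in (\ref{eq:window}) gives $d_\Sigma=1+O(\theta^{2/3})$ as $\theta\to0$. The choice $C=1$ gives the same results for the single-cell broadcast channel.
\end{remark}

\section{Conclusions}\label{sec:concl}

With a bounded number of feedback bits per user, the interference-free DoF region of the multi-cell downlink is achievable exactly when $\ln K_c/\sqrt{\ln\rho}\to\infty$ in every cell. Below this scale, and for $T=1$, multiuser diversity gives no DoF gain at all.

We have not determined the exact sum DoF for $0<\theta<\infty$. Parts (b) and (c) of Theorem \ref{thm:main} are established only for $T=1$; the model of \cite{DJ} likewise excludes channels that stay constant over several symbols. The scheme has a very long delay and uses feedback from other cells. We do not address the best user scaling under a delay constraint or with in-cell feedback only.

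\appendices

\section{Proof of Proposition \ref{prop:inner}}\label{app:inner}

We describe the scheme for $T=1$. For larger $T$, run $T$ copies in parallel with the same schedule. Take
\[
a=\big\lceil e^{\theta\sqrt L/(4N)}\big\rceil,\qquad D=\lfloor\zeta L/(2\ln a)\rfloor .
\]
Each antenna then carries $2D\ln a=\zeta L+o(L)$ nats per slot in (\ref{eq:layers}), with amplitude $O(L(16a)^D)=\rho^{\zeta/2+o(1)}$.

\emph{Pools.} For every user and antenna, the probability of alignment is at least some $p$ with $\ln(1/p)=2(N-1)\ln a+O(1)$. Let each pool have $P=\lceil L/p\rceil$ members. Then
\[
\ln(VP)=\Big(\frac{2N^2\zeta\ln m}{\theta}+\frac{N-1}{N}\cdot\frac\theta2+o(1)\Big)\sqrt L .
\]
The constant is less than $\theta$, so each cell has enough users for $V$ disjoint pools.

\emph{Teams.} Assign types to the $n$ slots cyclically. A slot is \emph{good} if each of the $CV$ pools has an aligned member. This fails with probability at most $CVe^{-L}<1/(2L)$. In a good slot, choose one aligned member of each pool uniformly at random, and call the chosen users the \emph{team}. The members of a pool are exchangeable and the pools are independent. Hence the team is uniform over the $P^{CV}$ possibilities, independently across slots. The random choices are shared by all terminals and can be fixed afterwards.

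For each team prepare $n'=\lfloor(1-1/L)n/(VP^{CV})\rfloor$ arrays in advance. The symbols $s_{j,i}(\sigma)$ on the antennas of BS $c$ carry data for the team's member from pool $\sigma$ of cell $c$. When a team occurs for the $r$th time in a slot of type $\tau$, with $r\le n'$, send the type-$\tau$ part of its $r$th array. In all other slots omit (\ref{eq:layers}). By the law of large numbers, all arrays are sent completely with probability tending to one as $n\to\infty$.

\emph{Common stream.} In every slot, one antenna adds a point of a square constellation with spacing $L^3(16a)^D$ and amplitude at most $\sqrt\rho/2$. The power constraint holds, and the constellation carries $(1-\zeta)L+o(L)$ nats. A user detects the point correctly whenever the coefficient of that antenna has modulus at least $L^{-1/2}$ and $|h|,|z|\le L^{1/2}$. These conditions fail in a fraction $o(1)$ of the slots. By the Gilbert--Varshamov bound, an outer code of relative rate $1-o(1)$ corrects the errors. Thus every user can decode and remove the common stream.

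The BSs share this stream by time division. Each BS sends the checks of its own symbols, which depend only on its own messages. In total the checks use $\zeta N/m$ DoF. The remaining $1-\zeta-\zeta N/m$ DoF carry data and may be divided arbitrarily among the cells.

\emph{Decoding.} By Lemma \ref{lem:repair}, a team member recovers its symbols from an array unless one of $V$ noise samples exceeds $L/4$ in modulus. This has probability at most $Ve^{-L^2/16}=o(1)$, independently across arrays. A second outer code of relative rate $1-o(1)$ removes these errors. The arrays therefore give each cell $\zeta N_T$ DoF, and (\ref{eq:inner}) follows.

\section{Proof of Lemma \ref{lem:dom}}\label{app:dom}

Let $U$ be binary until Step 4, and let $Q$ be the law of $X$. We construct from $(\Omega,h)$ an output $\widetilde Y$ such that $(U,\widetilde Y)$ is close in law to $(U,Y)$. In Steps 1--3, $h$ has the Gaussian law itself.

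\emph{Step 1: Heavy cubes and candidates.} The \emph{score} of a cube $G$ of side $\lambda$ is $Q(G)/\lambda^{2+\eps}$. A cube of side $\lambda\in[\ell_J,\sqrt\rho]$ is \emph{heavy} if its score is positive and at least that of every cube containing it. Its \emph{level} is the $j$ with $\ell_{j+1}<\lambda\le\ell_j$. Summing masses shows the following.
\begin{itemize}
\item[(H1)] A cube of side $\lambda'\ge\lambda$ contains at most $(\lambda'/\lambda)^{2+\eps}$ heavy cubes of side $\lambda$.
\end{itemize}
For $Q(x)>0$, let $G(x)$ be the smallest heavy cube containing $x$. It maximizes the score among the cubes of side at least $\ell_J$ that contain $x$. This gives a second property.
\begin{itemize}
\item[(H2)] If $G$ is heavy of side $\lambda$, the set $\{x:G(x)=G\}$ has $Q$-mass at most $Q(G)(\lambda'/\lambda)^{2+\eps}$ in each cube of side $\lambda'\in[\ell_J,\lambda]$.
\end{itemize}

Call $\nu_j(x')$ a \emph{candidate attached to} a heavy cube $G$ of level $j$ if some $x''\in G\cap\mathcal X$ has $A_j(x'')=A_j(x')$ and $u_j(x'')=u_j(x')$. Let $j(x)$ be the largest $j$ for which $\nu_j(x)$ is a candidate. Then $j(x)$ is at least the level of $G(x)$, and it \emph{depends on $h$ only through $e$}.

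The receiver picks a deepest candidate whose whole path from the root is marked. If this candidate has level $j$ and last entry $v_j$, it outputs
\[
\widetilde Y=|h|v_j+z+\sigma_j\xi,\qquad \sigma_j=\ell_{j+w-1},
\]
with fresh independent $z\sim\CN(0,1/2)$ and $\xi\sim\CN(0,1)$.

\emph{Step 2: The receiver picks $\nu_{j(X)}(X)$.} Fix $X=x$. An error requires a fully marked candidate $\nu_j(x')\ne\nu_j(x)$. Let $i<j$ be the last level at which the two paths agree, and put $s=j-i$. The path of $x'$ is fully marked with probability $q^{-s}$. We count such candidates attached to a given $G\subseteq A_i(x)$, of side $\lambda$ and corner $b$.

Let $x''$ be as in Step 1. From $u_j(x')=u_j(x'')$, $|g-e|\le1/M$ and $|x'-x''|=O(\ell_j)$ we get $|g\cdot(x'-x'')|=O(\ell_{j+1})$. Together with $v_i(x')=v_i(x)$, this gives
\[
|v_j(x')-g\cdot b|=O(\lambda),\qquad |v_j(x')-g\cdot x|=O(\ell_{i+w}).
\]
Hence $v_j(x')$ has $O(\min(\lambda,\ell_{i+w})^2/\ell_{j+w}^2)$ possible values. It has none unless $|g\cdot(x-b)|=O(\max(\lambda,\ell_{i+w}))$. The law of $g$ has bounded density on the sphere, so $\Pr(|g\cdot y|\le r)=O(r^2/|y|^2)$ for every vector $y\ne0$. The last event therefore has probability
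\[
O\big(\max(\lambda,\ell_{i+w})^2/(\lambda+|x-b|)^2\big).
\]

The cube $G$ determines $A_l(x')$ for $l\le j$ and $u_l(x')$ for $l<j$. Once $v_j(x')$ is also given, each of $u_j(x')$ and $v_l(x')$, $i<l<j$, has $O(1)$ possible values. So the expected number of these candidates is at most
\[
c_1^sM^{2s}\frac{\lambda^2}{(\lambda+|x-b|)^2}
\]
for a constant $c_1$. Group the heavy cubes $G\subseteq A_i(x)$ of side $\lambda$ by their distance from $x$, in dyadic ranges. By (H1), the sum of the last fraction over them is $O((\ell_i/\lambda)^\eps)=O(M^{2\eps s})$. There are $O(L)$ values of $\lambda$, and $\lambda$ determines $j$. The error probability is thus at most
\begin{equation}\label{eq:false}
O(L)\sum_{s\ge1}\big(c_1M^{2+2\eps}/q\big)^s=O(LM^{-\eps}).
\end{equation}
When there is no error, $\big||h|v_j-h\cdot X\big|=O(|h|\sigma_j/M)$. Thus $(U,h,\widetilde Y)$ is within total variation $O(LM^{-\eps})$ of $(U,h,Y+\sigma_{j(X)}\xi)$.

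\emph{Step 3: The added noise changes little.} Fix a value $u$ of $U$, a heavy cube $G$ of side $\lambda$, and a level $j$ at least that of $G$. Put $\sigma=\sigma_j$, so that $\sigma\le\lambda M^{2-w}$. For each net point $e$ define the measure
\[
\mu_e(x)=\Pr(U=u,X=x)\,1\{G(x)=G,\ j(x)=j\},
\]
where $j(x)$ is computed with $e$. Let $\varphi_r$ be the $\CN(0,r)$ density, and let
\[
f_{e,h}(y)=\sum_x\mu_e(x)\,(\varphi_{1/2}-\varphi_{1/2+\sigma^2})(y-h\cdot x).
\]
We claim that
\begin{equation}\label{eq:L1}
\E\|f_{e(h),h}\|_1=O(Q(G)/M).
\end{equation}
If $\lambda<1$, then $\sigma\le1/M$, and the claim follows from $\|\varphi_{1/2}-\varphi_{1/2+\sigma^2}\|_1=O(\sigma^2)$.

Let $\lambda\ge1$ and fix $e$. Write $\Delta=1+\E|h\cdot(x-x')|^2$, which is at least a constant times $1+|x-x'|^2$. Since $\E\varphi_r(h\cdot y)=1/(\pi(r+\E|h\cdot y|^2))$,
\[
\E\|f_{e,h}\|_2^2=\frac1\pi\sum_{x,x'}\mu_e(x)\mu_e(x')\Big(\frac1\Delta-\frac2{\Delta+\sigma^2}+\frac1{\Delta+2\sigma^2}\Big).
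\]
The bracket equals $2\sigma^4/(\Delta(\Delta+\sigma^2)(\Delta+2\sigma^2))$, which is at most $\Delta^{-1}(\sigma^2/\Delta)^{\eps/4}$. By (H2), a ball of radius $r\ge1$ has $\mu_e$-mass $O(Q(G)(r/\lambda)^{2+\eps})$. Summing over dyadic distances $1\le r\le O(\lambda)$ gives
\[
\E\|f_{e,h}\|_2^2=O\big(Q(G)^2\lambda^{-2}(\sigma/\lambda)^{\eps/2}\big).
\]
Bound $\|f_{e(h),h}\|_2^2$ by the sum over all $O(M^{2N})$ net points. Apply the Cauchy--Schwarz inequality on the disc of radius $M\lambda$ about $h\cdot b$, where $b$ is the corner of $G$. This disc contributes
\[
O\big(Q(G)M^{N+1-(w-2)\eps/4}\big)=O(Q(G)/M)
\]
to (\ref{eq:L1}), by the choice of $w$. By Markov's inequality, its complement contributes $O(Q(G)/M^2)$. This proves the claim.

Now sum (\ref{eq:L1}) over $u$, $j$ and $G$. Since $\sum_GQ(G)=O(L)$, the triple $(U,h,Y+\sigma_{j(X)}\xi)$ is within total variation $O(L^2/M)$ of $(U,h,Y)$.

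\emph{Step 4: Entropies.} For each $h$, let $\delta(h)$ be the total variation between $(U,Y)$ and $(U,\widetilde Y)$. Its Gaussian mean is $O(L^2M^{-\eps})$. Its mean under the law in the lemma is therefore $O(\Lambda L^2M^{-\eps})$. For binary $U$, a change of $\delta$ in total variation changes a conditional entropy of $U$ by $O(\sqrt\delta)$. To see this, couple the two pairs and condition on whether they agree. By data processing and Jensen's inequality,
\begin{equation}\label{eq:binary}
I(U;Y|h)-I(U;\Omega|h)\le O\big(\sqrt\Lambda\,LM^{-\eps/2}\big).
\end{equation}

For general $U$, the left side of (\ref{eq:binary}) equals $\Psi(Q)-\E\Psi(Q_U)$. Here $Q_U$ is the law of $X$ given $U$, and $\Psi$ is $I(X;Y|h)-I(X;\Omega|h)$ as a function of the input law. By Carath\'eodory's theorem we may assume that $U$ takes at most $|\mathcal X|+1$ values. Write $U$ as $O(L)$ bits, and apply (\ref{eq:binary}) to each bit conditioned on the earlier ones. This is allowed because the channel from $X$ to $\Omega$ does not depend on $Q$. The total is $O(\sqrt\Lambda L^2M^{-\eps/2})$, and $M^{\eps/2}\ge KL^4$. This proves (\ref{eq:dom}).

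\section{Proof of Proposition \ref{prop:outer}}\label{app:outer}

Consider codes of $n$ blocks with vanishing error probability. Let $W$ collect all messages, $W^{[c]}$ those of cell $c$, and $\mathcal H$ all channel coefficients.

\emph{Step 1: One cell.} Let $Y^{[c]}$ be the input sequence of BS $c$ plus independent $\CN(0,L^{-2}I)$ noise. Consider a user $k$ of cell $c$ with direct channel $h'$. Given $\mathcal H$, the messages of the other cells are independent of $(W_k,Y^{[c]})$, so we may reveal them and remove the other BSs' signals. When $|h'|\le L$, the user's output can then be simulated from $Y^{[c]}$. Any other symbol carries at most $\ln(1+|h'|^2\Pi)\le2|h'|\sqrt\Pi$ nats, where $\Pi$ is the input power given $\mathcal H$. By the Cauchy--Schwarz inequality, these symbols carry $O(n\sqrt\rho\,e^{-L^2/4})$ nats in total. Apply Fano's inequality and sum over the $K_c\le\rho^{O(1)}$ users:
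\begin{equation}\label{eq:cell}
H(W^{[c]}|Y^{[c]},\mathcal H)\le n\cdot o(1).
\end{equation}
Hence $R^{(c)}\le N_TL+o(L)$, which is the first assertion.

\emph{Step 2: Quantization.} Let $K=\sum_{c\in\mathcal S}K_c$, so that $\ln K/\sqrt L\to\theta$, and use the parameters (\ref{eq:param}). From now on $k$ ranges over these $K$ users. Split each output as
\[
h_k\cdot x+z=\big(h_k\cdot x^{(J)}+z'\big)+\big(h_k\cdot(x-x^{(J)})+z''\big),
\]
with independent $z',z''\sim\CN(0,1/2)$. The second part carries $O(M^{-2})$ nats per symbol.

Let $Z_0$ consist of $A_w(x)$ for every input symbol $x$, together with $x^{(J)}$ for the first $T-1$ symbols of every block. The cubes $A_w(x)$ have side $\sqrt\rho$, so by the power constraint they have entropy $O(n)$. Thus
\begin{equation}\label{eq:Z0}
H(Z_0|\mathcal H)\le n\big[(T-1)NL+o(L)\big].
\end{equation}
For the last symbol $x$ of block $t$, put $X_t=x^{(J)}-x^{(w)}\in\mathcal X$ and $Y_{k,t}=h_{k,t}\cdot X_t+z'$. Fano's inequality gives
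\[
H(W_k|Y_{k,1},\dots,Y_{k,n},Z_0,\mathcal H)=O(n/M^2).
\]

\emph{Step 3: Tree receivers.} Let $\Omega_{k,t}$ be the output of a tree receiver with input $X_t$ and channel $h_{k,t}$. Let $\Lambda_{k,t}$ be the reciprocal of the probability of the value that user $k$ feeds back in block $t$. Then $\E\Lambda_{k,t}\le2^B$.

Condition on all feedback, on $Z_0$, on all channel vectors except $h_{k,t}$, on $\Omega_{k,t'}$ for $t'<t$, and on $Y_{k,t'}$ for $t'>t$. The inputs depend on the channels only through the feedback. Hence $h_{k,t}$ remains independent of $(W_k,X_t)$, and its law is at most $\Lambda_{k,t}$ times the Gaussian one. So Lemma \ref{lem:dom} lets us replace $Y_{k,t}$ by $\Omega_{k,t}$, one block at a time. We obtain
\begin{equation}\label{eq:tree}
H(W_k|\Omega_{k,1},\dots,\Omega_{k,n},Z_0,\mathcal H)=O\big(n/(KL^2)\big).
\end{equation}

Condition on $(Z_0,\mathcal H)$ in the rest of this step and in Steps 4 and 5. Each $X_t$ is then a function of $W$. For user $k$, assign to $W$ the $nJ$ nodes $(t,\nu_j(X_t))$, computed with $h_{k,t}$, with $p_\nu=1/q$. Assign to it also one \emph{extra node}, the value of $W_k$, with $p_\nu=e^{-n/K}$. Let $W^{(k)}$ be the posterior sample of Lemma \ref{lem:replica} for these nodes. The samples of different users are drawn independently given $W$.

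Let $\pi$ be the posterior of $W_k$ before the extra nodes are observed. Each wrong value survives them with probability $e^{-n/K}$. By (\ref{eq:tree}) and Markov's inequality,
\[
\Pr\big(W^{(k)}_k\ne W_k\big)\le\Pr\big(\pi(W_k)<e^{-n/(2K)}\big)+e^{-n/(2K)}=O(L^{-2}).
\]
The sum-rate is $O(L)$ by Step 1. Fano's inequality therefore gives
\begin{equation}\label{eq:samples}
H\big((W_k)_k\,\big|\,(W^{(k)})_k,Z_0,\mathcal H\big)\le n\cdot o(L).
\end{equation}

Let $r_{k,t}$ be the largest $j\le J$ for which $W$ and $W^{(k)}$ give the same cube $A_j(X_t)$, and let $r_t=\max_kr_{k,t}$. By (\ref{eq:sandwich}), the nodes that $W$ and $W^{(k)}$ share in block $t$ have level at most $r_{k,t}$.

\emph{Step 4: Describing the samples.} Put $\delta=L^{-1/4}$. Give the users independent uniform arrival times in $(0,1]$, and condition on them too. Divide the users into \emph{batches} by cutting at the times $(1+\delta)^i\delta/K$, $i\ge0$. There are $O(L^{3/4})$ batches.

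Fix a batch and a block $t$. Let $r^-$ be the largest $r_{k,t}$ in earlier batches, or $0$ if there is none. Form the list of the values $r_{k,t}$ in this batch together with two copies of $r^-$. Let $r^+\ge r^\circ$ be its two largest entries. Call the block \emph{long} for this batch if $r^+-r^\circ>5w$. In that case a single user, the \emph{leader}, attains $r^+$. Put $r^*=r^\circ$ if the block is long, and $r^*=r^+$ otherwise.

We build a transcript $Z$, batch by batch, together with a sub-probability $\widetilde P(Z)$ that is a product of conditional factors. Before each batch the transcript determines $A_{r^-+w}(X_t)$ for all $t$. This holds initially because $A_w$ is constant on $\mathcal X$. Each batch adds four items. Items 1, 2 and 4 receive uniform factors, and we list their contributions to $\ln\big(\Pr(Z|W)/\widetilde P(Z)\big)$.
\begin{enumerate}
\item The pair $(r^*,r^+)$ of every block, and the leader of every long block. This costs $2\ln(J+1)$ per block and $\ln K\le\ln M$ per long block.
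\item The cubes $A_{r^*+w}(X_t)$. This costs $2N(r^*-r^-)\ln M$ in block $t$.
\item The samples $W^{(k)}$ of the batch. Sample $k$ receives the factor $\widetilde P(\cdot|S_k)$ of Lemma \ref{lem:replica}, where $S_k$ consists of the true nodes of level at most $r^*$ in each block. These are known by (\ref{eq:sandwich}). Outside $S_k$, sample $k$ can share with $W$ only the extra node and at most $r^+-r^\circ$ nodes in each block that $k$ leads. By (\ref{eq:replica}), the cost is at most $n/K$ per user and $(r^+-r^\circ)\ln q$ per long block.
\item The cubes $A_{r^++w}(X_t)$ of the long blocks. The leader's sample already determines $A_{r^+}(X_t)$, so this costs $2Nw\ln M$ per long block.
\end{enumerate}
Here we used that $Z$ is a function of $W$ and the samples, so that $\Pr(Z|W)=\prod_k\Pr(W^{(k)}|W)$. The bound (\ref{eq:replica}) holds pointwise, so the dependence of $S_k$ on the samples does no harm.

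The terms $2\ln(J+1)$ and $n/K$ add up to $n\cdot o(L)$. Apart from them, a block that is not long costs $2N(r^+-r^-)\ln M$. A long block costs less than this amount by at least
\[
\big[(2N-2-3\eps)(r^+-r^\circ)-2Nw-1\big]\ln M\ge(2N-2-3\eps)(r^+-r^\circ-5w)\ln M .
\]
The differences $r^+-r^-$ sum to $r_t$ over the batches. Put $\Phi_t=\sum_{\rm batches}(r^+-r^\circ-5w)^+$, and include the arrival times in $Z$. For any sub-probability, mutual information is at most the mean of $\ln(\Pr(Z|W)/\widetilde P(Z))$. Therefore
\begin{equation}\label{eq:cost}
I(W;Z|Z_0,\mathcal H)\le\ln M\sum_{t=1}^n\E\big[2Nr_t-(2N-2-3\eps)\Phi_t\big]+n\cdot o(L).
\end{equation}

\emph{Step 5: Gaps between records.} Fix $t$, $W$ and the samples, and average over the arrival times. For $1\le j\le J$ let $a_j=\max(1,\#\{k:r_{k,t}\ge j\})$. For $1\le j\le r_t-5w$, consider the $a_j$ users with $r_{k,t}\ge j$. Let $E_j$ be the event that the first of them to arrive has $r_{k,t}\ge j+5w$, and that none of the others is in its batch. On $E_j$ that batch satisfies $r^\circ<j\le r^+-5w$. Hence $\Phi_t\ge\sum_j1\{E_j\}$.

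The first of these users is uniform among them and independent of their ordered arrival times. If $a_j\ge2$, the ratio of the first two times is uniform on $(0,1)$. So two of them share the first user's batch only if the initial batch is nonempty or this ratio exceeds $1/(1+\delta)$. Each event has probability at most $\delta$. It follows that
\[
\Pr(E_j)\ge(1-2\delta)\,a_{j+5w}/a_j .
\]

The ratios $a_{j+5w}/a_j$, $1\le j\le J-5w$, are at most one, and their product is at least $K^{-5w}$. At most $J-r_t$ of them have $j>r_t-5w$. The arithmetic--geometric mean inequality gives
\[
\E\Phi_t\ge(1-2\delta)\Big[(J-5w)K^{-5w/(J-5w)}-(J-r_t)\Big].
\]
Since $2J\ln M\sim L$ and $\ln M=(2/\eps)\ln K+O(\ln L)$,
\[
\frac{5w\ln K}{J-5w}\to\frac{20w\theta^2}{\eps}\le\frac{180N\theta^2}{\eps^2}.
\]
Pass to subsequences along which $\sum_t\E r_t/(nJ)$ tends to some $\beta\in[0,1]$. Using also $\Phi_t\ge0$, we obtain from (\ref{eq:cost})
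\begin{equation}\label{eq:info}
I(W;Z|Z_0,\mathcal H)\le nL\big[N\beta-(N-1-2\eps)(\beta-1+\kappa)^++o(1)\big].
\end{equation}

\emph{Step 6: The remaining cells.} The pair $(Z,Z_0)$ locates the last input of block $t$ in a cube of side $\ell_{r_t}\le M^{J-r_t}$. It locates every other input in a cube of side $\ell_J\le1$. For $c\in\mathcal T$, (\ref{eq:cell}) and the Gaussian entropy bound on $I(W;Y^{[c]}|Z,Z_0,\mathcal H)$ give
\begin{equation}\label{eq:rest}
H(W^{[c]}|Z,Z_0,\mathcal H)\le N_T\sum_t\E\ln\big(1+O(L^2\ell_{r_t}^2)\big)+n\cdot o(L)\le nL\big[N_T(1-\beta)+o(1)\big].
\end{equation}
Finally, the messages are independent of $\mathcal H$, so
\[
nT\sum_{c\in\mathcal S\cup\mathcal T}R^{(c)}\le H(Z_0|\mathcal H)+I(W;Z|Z_0,\mathcal H)+H\big((W_k)_k|Z,Z_0,\mathcal H\big)+\sum_{c\in\mathcal T}H(W^{[c]}|Z,Z_0,\mathcal H).
\]
Inserting (\ref{eq:Z0}), (\ref{eq:info}), (\ref{eq:samples}) and (\ref{eq:rest}) proves (\ref{eq:outer}). The number $\beta$ was chosen without reference to $\mathcal T$, as required.

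\end{document}
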